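\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\so}{\mathfrak{so}}

\title[Integrable conformal geodesic flows]{Integrable conformal geodesic flows on hyper-K\"ahler four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complete non-flat hyper-K\"ahler 4-manifolds whose conformal geodesic flow is Liouville integrable. There are exactly two: Taub--NUT, where integrability was proved by Dunajski and Tod, and Eguchi--Hanson, where it was left open. On Eguchi--Hanson the missing first integral is cubic and comes from an anti-self-dual conformal Killing--Yano form. In all other cases a complete set of commuting analytic integrals does not exist even locally. We also prove that, without completeness, integrability forces the metric to be of Gibbons--Hawking type.
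\end{abstract}

\section{Introduction}
A recent paper \cite{K} describes conformal geodesics of anti-self-dual 4-manifolds as zero curves of gauged conformal Killing--Yano (CKY) forms. It also recalls a second role of CKY forms: they give first integrals of the conformal geodesic equation \cite{Tod}. Dunajski and Tod \cite{DT} used these integrals to study the integrability of the conformal geodesic flow on gravitational instantons. They integrated the flow on Taub--NUT. On Eguchi--Hanson they integrated it on the orbits of the isometry group, but did not establish full integrability. They restricted their search to Gibbons--Hawking metrics, and noted that other integrable cases might exist. In this paper we find all complete hyper-K\"ahler examples.

Let $(M,g)$ be a connected hyper-K\"ahler 4-manifold, oriented so that the parallel complex structures $J_1,J_2,J_3$ are self-dual. For $c\in\R^3$ put $J_c=\sum c_aJ_a$ and $\omega_c=g(J_c\cdot,\cdot)$. Since $g$ is Ricci-flat, a conformal geodesic \cite{BE} with unit tangent $v$ and acceleration $a$ satisfies $\nabla_va=-g(a,a)v$. The forms $\omega_c$ give first integrals, and if $a\neq0$ then $a=|a|J_cv$ for a constant unit vector $c$, see \cite{DT}. We call $c$ the \emph{direction} of the curve. In terms of $u=v/|a|$ the equation becomes
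\begin{equation}\label{eq:flow}
\nabla_uu=J_cu.
\end{equation}
This is a Hamiltonian system on $TM$, with Hamiltonian $H=\frac12g(u,u)$ and symplectic form $d\bigl(g(u,dx)\bigr)-\omega_c$. Small $u$ corresponds to small circles.

Let $U\subset M$ be non-empty, open and connected. We say that the flow is \emph{integrable over $U$ in the direction $c$} if, on a connected neighbourhood of the zero section of $TU$, there are real-analytic functions $F_1,\dots,F_4$ which Poisson commute with each other and with $H$, and satisfy $dF_1\wedge\dots\wedge dF_4\not\equiv0$. This is weaker than the integrability established for Taub--NUT in \cite{DT}, where the integrals are global and polynomial in $u$. By a \emph{conic} we mean the zero set in $S^2$ of a non-zero quadratic form. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a complete non-flat hyper-K\"ahler 4-manifold.
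\begin{enumerate}
\item If $M$ is Taub--NUT or Eguchi--Hanson, then the conformal geodesic flow is integrable over $M$ in every direction, with integrals polynomial in $u$.
\item Otherwise, for every $U$, the directions in which the flow is integrable over $U$ lie on a conic. In particular, the flow is non-integrable in almost every direction.
\end{enumerate}
\end{theorem}

No assumption is made on topology, curvature decay or symmetry. Thus the second part covers K3 surfaces, all other non-flat gravitational instantons, and the metrics of infinite topological type. It includes the two-centre Taub--NUT metric, whose ordinary geodesic flow is integrable \cite{GR}. The main step is a local theorem. We denote by $W$ the anti-self-dual Weyl tensor, regarded as a trace-free symmetric form on $\Lambda^-$.

\begin{theorem}\label{thm:local}
Let $(M,g)$ be a non-flat hyper-K\"ahler 4-manifold. Suppose that the directions in which the flow is integrable over some fixed $U$ do not lie on a conic. Then $d\tr W^2\wedge d\tr W^3=0$, and every point has a neighbourhood with a non-zero triholomorphic Killing vector field.
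\end{theorem}

We do not determine the exceptional directions in Theorem \ref{thm:main}, nor which incomplete Gibbons--Hawking metrics are integrable.

The proof studies small conformal geodesics. The plane of a small circle precesses as an Euler top with inverse inertia tensor $W$, while its centre drifts more slowly. If $W$ has distinct eigenvalues, the complexified orbits of the top are elliptic curves, and their periods and residues obstruct the existence of integrals. Normal forms for strong magnetic fields are a standard tool. We refer to \cite{AB} for surfaces, and to \cite{BBS}, where the holomorphic sectional curvature appears in the study of Zoll rigidity. We need the term that follows the holomorphic sectional curvature. The method of extracting obstructions order by order is Poincar\'e's \cite{Poincare}.

In Section \ref{sec:prelim} we collect the curvature identities, and in Section \ref{sec:EH} we integrate the flow on Eguchi--Hanson. Section \ref{sec:small} contains the normal form and Section \ref{sec:obstr} the resulting obstructions. We prove Theorem \ref{thm:local} in Section \ref{sec:Killing} and Theorem \ref{thm:main} in Section \ref{sec:complete}.

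\section{Preliminaries on the curvature}\label{sec:prelim}
We identify vectors with 1-forms, and $(i,j,k)$ always denotes a cyclic permutation of $(1,2,3)$. The metric is real-analytic. Hence local Killing fields extend to the universal cover \cite{Nomizu}, and triholomorphic ones remain triholomorphic.

Suppose that the eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of $W$ are distinct on $U$. Locally choose an eigenframe of anti-self-dual almost complex structures $I_1,I_2,I_3$ with $I_1I_2=I_3$. They commute with all $J_c$. In an orthonormal frame in which the $I_i$ and $J_c$ are constant, $\nabla=d+\frac12\sum A_iI_i$ for some 1-forms $A_i$. Put
\[
\delta_i=\lambda_j-\lambda_k,\qquad a_i=I_iA_i .
\]
Then $(\nabla W)_{ii}=d\lambda_i$ and $(\nabla W)_{jk}=\delta_iA_i$. Differentiating again,
\begin{equation}\label{eq:hess}
\nabla d\lambda_i=(\nabla\nabla W)_{ii}+2\delta_kA_k\otimes A_k-2\delta_jA_j\otimes A_j .
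\end{equation}
The Bianchi identity $\sum_lI_l(\nabla W)_{il}=0$, the structure equation and the Weitzenb\"ock formula $\Delta W=\mathrm{const}\cdot(W^2)_0$ (see \cite{Derdzinski}) give
\begin{align}
d\lambda_i&=\delta_ka_k-\delta_ja_j,\label{eq:bianchi}\\
dA_i+A_j\wedge A_k&=C_1\lambda_i\,g(I_i\cdot,\cdot),\label{eq:curv}\\
\Delta\lambda_i&=C_2(\lambda_i^2+2\lambda_j\lambda_k)+2\delta_k|a_k|^2-2\delta_j|a_j|^2.\label{eq:lap}
\end{align}
The non-zero constants $C_1,C_2$ depend on the normalization of $W$ and will not matter. We record two elementary consequences.

\begin{lemma}\label{lem:eig}
On an open set where the $\lambda_i$ are distinct, they are not all constant, and none of them vanishes identically.
\end{lemma}
\begin{proof}
If $\lambda_1\equiv0$ then $\delta_2=\delta_3$, and \eqref{eq:bianchi} gives $a_2=a_3$. Then \eqref{eq:lap} gives $\lambda_2\lambda_3=0$, a contradiction.

If all $\lambda_i$ are constant, then $\psi=\delta_ia_i$ does not depend on $i$. Let $e=-\frac12\tr W^2$. We have $\lambda_j\lambda_k=\lambda_i^2+e$, $\delta_j\delta_k=-(3\lambda_i^2+e)$ and $\delta_k-\delta_j=3\lambda_i$. Multiplying \eqref{eq:lap} by $\delta_j\delta_k$ and using $\lambda_i^3+e\lambda_i=\det W$, we get
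\[
2C_2e^2+\lambda_i\bigl(9C_2\det W+6|\psi|^2\bigr)=0 .
\]
Since the $\lambda_i$ are distinct, $e=0$. So $W=0$, a contradiction.
\end{proof}

We call $W$ \emph{degenerate} if it has a repeated eigenvalue at every point. Apostolov and Gauduchon \cite{AG} proved that a half conformally flat Einstein 4-manifold whose remaining Weyl tensor is degenerate and non-zero admits a local isometric $\R^2$-action with two-dimensional orbits. Killing fields act on the span of the $J_a$ through a homomorphism to $\so(3)$, and $\so(3)$ has no two-dimensional subalgebra. This gives the following.

\begin{lemma}\label{lem:AG}
If $W\not\equiv0$ is degenerate, then locally there are two commuting, generically independent Killing fields, one of which is triholomorphic.
\end{lemma}

\section{Eguchi--Hanson case}\label{sec:EH}
Let $\sigma_i$ be left-invariant 1-forms on $SO(3)$ with $d\sigma_i=-\sigma_j\wedge\sigma_k$, and let $f=(1-r_0^4/r^4)^{1/2}$. The Eguchi--Hanson metric has the orthonormal coframe
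\[
e^1=\tfrac12r\sigma_1,\quad e^2=\tfrac12r\sigma_2,\quad e^3=\tfrac12rf\sigma_3,\quad e^4=f^{-1}dr ,
\]
and the left action of $SO(3)$ is triholomorphic. Consider the anti-self-dual form and the 1-form
\[
Y=r^2(e^1\wedge e^2-e^3\wedge e^4),\qquad \xi=2rf\,e^3 .
\]

\begin{proposition}\label{prop:EH}
For every $c$, the function
\[
Q=Y(u,J_cu)-g(u,u)\,\xi(u)
\]
is a first integral of \eqref{eq:flow}. If $P=(P_1,P_2,P_3)$ is the moment map of $SO(3)$ on $TM$, then $H,Q,|P|^2,P_3$ are functionally independent and Poisson commute.
\end{proposition}
\begin{proof}
The form $r^{-6}Y=-\frac14d(r^{-2}\sigma_3)$ is closed. The associated almost complex structure, with $(1,0)$-forms $e^1+ie^2$ and $e^3-ie^4$, is integrable. So $r^{-4}g$ is K\"ahler with K\"ahler form $r^{-6}Y$, a well-known fact (cf.\ \cite{Derdzinski}). By conformal invariance $Y$ is a CKY form for $g$:
\[
\nabla_XY=\tfrac13\iota_XdY+X\wedge\xi .
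\]
To identify the 1-form on the right, note that it is $U(2)$-invariant and proportional to $*dY$, hence to $e^3$, and evaluate the equation with $X$ dual to $e^4$. The form $\xi=r^2f^2\sigma_3$ is dual to a Killing field, namely a generator of the right $U(1)$-action. Along a solution of \eqref{eq:flow} we therefore have
\[
\tfrac{d}{dt}Y(u,J_cu)=(\nabla_uY)(u,J_cu)=g(u,u)\,\xi(J_cu),\qquad \tfrac{d}{dt}\xi(u)=\xi(J_cu).
\]
So $Q$ is conserved. It is the integral of \cite{Tod} associated with $Y$.

Since $SO(3)$ is semisimple and preserves $g$ and $\omega_c$, an equivariant moment map $P$ exists, and it is affine in $u$. The functions $H$ and $Q$ are $SO(3)$-invariant, so they commute with $P$. This proves involutivity.

For independence it suffices to consider the parts of top degree in $u$. Let $L=\frac12(ru^1,ru^2,rfu^3)$, with $u^a=e^a(u)$. The linear part of $P$ is $\rho L$, where the rotation $\rho$ is given by the $SO(3)$-coordinate of the base point. So the top parts are $\frac12|u|^2$, $-4|u|^2L_3$, $|L|^2$ and $(\rho L)_3$. For generic $\rho$ these are independent functions of $u$.
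\end{proof}

\section{Small conformal geodesics}\label{sec:small}
In this section and the next, $U$ is a small connected open set on which the $\lambda_i$ are distinct. We fix a unit vector $c$ and write $J=J_c$, $\omega=\omega_c$. Choose $\cA$ with $d\cA=-\omega$, so that the symplectic form is $d\vartheta$ with $\vartheta=g(u,dx)+\cA$. Hamiltonian vector fields are defined by $\iota_{X_F}d\vartheta=-dF$. The word \emph{formal} refers to Taylor series along the zero section, with coefficients analytic on $U$.

For $\zeta\in TU$ put
\[
\eps=\tfrac14|\zeta|^2,\qquad s_i=\tfrac14g(J\zeta,I_i\zeta),\qquad \sigma=s/\eps\in S^2 ,
\]
so that $J\zeta=\sum\sigma_iI_i\zeta$. The polynomials in $\zeta$ invariant under the rotations $e^{\theta J}$ are the polynomials in $\eps$ and $s$. The curvature operator vanishes on self-dual forms, so we can normalize $W$ by
\[
\tfrac18\,g\bigl(R(J\zeta,\zeta)\zeta,J\zeta\bigr)=h(s),\qquad h(s)=\tfrac12W(s,s)=\tfrac12\textstyle\sum\lambda_is_i^2 .
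\]
For a 2-tensor $\Theta$, let $B_i(\Theta)$ be its contraction with the symmetric endomorphism $JI_i$. For 1-forms, $B_i(\alpha\beta)=g(\alpha,JI_i\beta)$.

\begin{lemma}\label{lem:nf1}
There is a formal change of variables after which the symplectic form is $d\vartheta_0$, where $\vartheta_0=\cA+\frac12g(J\zeta,\nabla\zeta)$, and the Hamiltonian is invariant under rotations and equals $2\eps+h+k_0+O(|\zeta|^8)$. Here
\[
k_0=-\tfrac16\textstyle\sum_is_iB_i(\nabla\nabla h)+k_1,
\]
and $k_1$ is a cubic form in $(\eps,s)$ which is unchanged when any two of the $s_i$ change sign.
\end{lemma}
\begin{proof}
Let $\gamma(t)=\exp_x(t\zeta)$, and send $(x,\zeta)$ to the vector $u=J\dot\gamma(1)$ at $\gamma(1)$. This is a local diffeomorphism near the zero section, and $H=\frac12|\zeta|^2$. A tangent vector at $(x,\zeta)$ defines a Jacobi field $Z$ along $\gamma$. Modulo an exact form, the pull-back of $\vartheta$ takes on this vector the value
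\[
\cA(Z(0))+g(J\dot\gamma,Z)|_{t=1}-\int_0^1g(J\dot\gamma,Z)\,dt .
\]
Integrating by parts twice and using the Jacobi equation, we see that this pull-back is $\vartheta_0+\beta$, where
\[
\beta=-\tfrac12\int_0^1(1-t^2)\,g\bigl(R(Z,\dot\gamma)\dot\gamma,J\dot\gamma\bigr)\,dt=O(|\zeta|^3).
\]

The generator $X$ of rotations is the Hamiltonian field of $\frac12|\zeta|^2$ for $d\vartheta_0$. Remove $\beta$ by Moser's method, with vector fields $V_t$ defined by $\iota_{V_t}(d\vartheta_0+t\,d\beta)=-\beta$. Then make the Hamiltonian invariant, degree by degree, by Birkhoff's method, using generating functions of zero average. Both steps are natural in $(g,J)$ and commute with constant rescalings of $g$. So the term of degree 4 in the resulting Hamiltonian is linear in $R$, and the term of degree 6 is the sum of a term linear in $\nabla\nabla R$ and a term quadratic in $R$. The last one is an $SO(3)$-invariant polynomial in $(W,s,\eps)$. It is therefore invariant under the sign changes in the statement, which fix $W$.

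The terms linear in the curvature are linear in $\beta$, and are given by the average of $-\beta(X)$ over rotations. For the vector $X$ we have $Z=tJ\dot\gamma$ up to curvature terms. Hence, to first order in the curvature,
\[
-\beta(X)=4\int_0^1(t-t^3)\Bigl(h+t\nabla_\zeta h+\tfrac{t^2}{2}\nabla_\zeta\nabla_\zeta h+\dots\Bigr)dt ,
\]
with average $h+\frac1{12}(\nabla_\zeta\nabla_\zeta+\nabla_{J\zeta}\nabla_{J\zeta})h+\dots$. Finally,
\[
\zeta\otimes\zeta+J\zeta\otimes J\zeta=2\eps\,\mathrm{id}-2\textstyle\sum s_iJI_i .
\]
The contribution of the first summand involves only $\Delta W$, which is quadratic in $W$, so it goes into $k_1$.
\end{proof}

In the frame of Section \ref{sec:prelim} we have $\vartheta_0=\cA+\frac12g(J\zeta,d\zeta)+A\cdot s$, where $A\cdot s=\sum A_is_i$. On a single fibre the Hamiltonian field of $s_i$ is $\frac12I_i\zeta$. So the flow of $h$ on a fibre is the Euler top
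\[
\dot s_i=\delta_is_js_k .
\]

\begin{lemma}\label{lem:nf2}
A further formal change of variables, commuting with rotations, removes the term $A\cdot s$ from $\vartheta_0$ and changes the Hamiltonian to $2\eps+h+k+O(|\zeta|^8)$, where
\[
k=k_0-g(dh,JA\cdot s)-\tfrac12g(A\cdot\dot s,JA\cdot s),\qquad dh=\tfrac12\textstyle\sum s_i^2\,d\lambda_i .
\]
\end{lemma}
\begin{proof}
Let $\Omega_t=d\bigl(\cA+\frac12g(J\zeta,d\zeta)+tA\cdot s\bigr)$ and define $V_t$ by $\iota_{V_t}\Omega_t=-A\cdot s$. This field commutes with rotations and preserves $\eps$. To leading order, its component along $U$ is $V'=-JA\cdot s$, and its fibre component is $-t\sum A_i(V')X_{s_i}$. Thus, to leading order,
\[
V_th=-g(dh,JA\cdot s)-t\,g(A\cdot\dot s,JA\cdot s).
\]
The flow of $V_t$ pulls $\Omega_1$ back to $\Omega_0$, and integration over $0\le t\le1$ gives the formula.
\end{proof}

We now regard invariant functions as functions of $(x,\sigma,\eps)$, and $h,k$ as polynomials in $\sigma$ by setting $\eps=1$ in them. The function $\eps$ is central, and the Poisson bracket multiplied by $\eps$ is
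\begin{equation}\label{eq:bracket}
\{\,,\}_\sigma+\eps\{\,,\}_M .
\end{equation}
Here $\{f_1,f_2\}_M=\pm g(J\nabla f_1,\nabla f_2)$, and $D=\{\cdot,h\}_\sigma$ is given by $D\sigma_i=\delta_i\sigma_j\sigma_k$. In place of $H$ we use
\[
\cK=(H-2\eps)/\eps^2=h+\eps k+O(\eps^2).
\]

A formal first integral is invariant under rotations. Indeed, its part of zero average is again an integral, and the lowest term of that part is killed by $X$, so it vanishes. Consequently, \emph{if the flow is integrable in the direction $c$, then there are three power series in $\eps$, with coefficients polynomial in $\sigma$, which commute with each other and with $\cK$ for \eqref{eq:bracket}, and whose differentials in $(x,\sigma)$ are independent.}

We shall need only a part of $k$. Define
\begin{equation}\label{eq:PhiPsi}
\begin{aligned}
\Phi_i&=B_i\bigl(\nabla d\lambda_i+2\delta_ka_k^2-2\delta_ja_j^2-6a_i\,d\lambda_i\bigr),\\
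\Psi_i&=B_i\bigl(\delta_j\nabla d\lambda_j-\delta_k\nabla d\lambda_k+4\delta_i^2a_i^2-2\delta_j\delta_k(a_j-a_k)^2+2\delta_j\delta_ka_i(a_j+a_k)\bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:k}
The part of $k$ which is odd in $\sigma_1$ and even in $\sigma_2,\sigma_3$ is $\sigma_1\sum_ly_l\sigma_l^2$, where
\[
\Phi_1=-12y_1,\qquad \Psi_1=-4(\delta_2y_2-\delta_3y_3).
\]
The same holds after a cyclic permutation.
\end{lemma}
\begin{proof}
The term $k_1$ does not contribute. The tensor $T_{lmn}=B_l(\nabla\nabla W)_{mn}$ is totally symmetric. Indeed, it is the contraction of $\nabla_A{}^{(A'}\nabla_B{}^{B')}W_{CDEF}$ with $c$, and this spinor is symmetric in all unprimed indices by the Bianchi identity and Ricci-flatness. Write $B=B_1$ and $T_l=T_{1ll}$. From $A_i=-I_ia_i$ we get
\[
B(A_1^2)=B(a_1^2),\quad B(A_2^2)=-B(a_2^2),\quad B(A_3^2)=-B(a_3^2),\quad g(A_2,JA_3)=-B(a_2a_3).
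\]
So \eqref{eq:hess} gives
\begin{align*}
T_1&=B(\nabla d\lambda_1+2\delta_3a_3^2-2\delta_2a_2^2),\\
T_2&=B(\nabla d\lambda_2-2\delta_1a_1^2-2\delta_3a_3^2),\\
T_3&=B(\nabla d\lambda_3+2\delta_1a_1^2+2\delta_2a_2^2).
\end{align*}
The three summands of $k$ in Lemma \ref{lem:nf2} contribute, in order,
\[
(y_1,y_2,y_3)=-\tfrac1{12}(T_1,3T_2,3T_3)+\tfrac12\bigl(B(a_1\,d\lambda_l)\bigr)_{l=1,2,3}+\tfrac12B(a_2a_3)\,(0,-\delta_3,\delta_2).
\]
It remains to use $\delta_1+\delta_2+\delta_3=0$ and the following consequence of \eqref{eq:bianchi}:
\begin{equation}\label{eq:w}
\delta_2\,d\lambda_2-\delta_3\,d\lambda_3=-\delta_1^2a_1-\delta_2\delta_3(a_2+a_3).\qedhere
\end{equation}
\end{proof}

\section{Obstructions to integrability}\label{sec:obstr}
For $x\in U$ and $2\eta\notin\{0,\lambda_1,\lambda_2,\lambda_3\}$ consider the complex orbit of the top,
\[
E=E_{x,\eta}=\{\sigma\in\C^3 \mid \sigma\cdot\sigma=1,\ h(x,\sigma)=\eta\}.
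\]
It is a smooth elliptic curve with four points removed. We call a polynomial \emph{exact} if it agrees on $E$ with $DG$ for some polynomial $G$.

\begin{lemma}\label{lem:exact}
Let $P$ be an exact polynomial of degree at most 3. Then the part of $P$ which is even in all variables vanishes on $E$. The part which is odd in $\sigma_1$ and even in $\sigma_2,\sigma_3$ agrees on $E$ with a multiple of $\sigma_1(\delta_3\sigma_2^2+\delta_2\sigma_3^2)$.
\end{lemma}
\begin{proof}
Each $\sigma_i$ has a simple pole at each of the four removed points. Since $D\sigma_i=\delta_i\sigma_j\sigma_k$, the derivation $D$ raises the order of a pole by exactly one. So $G$ has at most double poles. By the Riemann--Roch theorem such functions form a space of dimension 8, and this is the space of restrictions of polynomials of degree at most 2. Their derivatives are spanned by $\sigma_j\sigma_k$, by $\sigma_1\sigma_2\sigma_3$, and by $D(\sigma_j\sigma_k)=\sigma_i(\delta_k\sigma_j^2+\delta_j\sigma_k^2)$. The claim follows because $E$ is invariant under all sign changes.
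\end{proof}

We shall also use the fact that a quadratic form vanishing on $E$ is a multiple of $\sum(\lambda_l-2\eta)\sigma_l^2$.

\begin{proposition}\label{prop:obstr}
Suppose that the flow is integrable over $U$ in the direction $c$.
\begin{enumerate}
\item We have $\{\lambda_1,\lambda_2\}_M=0$.
\item If the $\lambda_i$ are analytic functions of a submersion $t\colon U\to\R$, then $\{t,\Phi_i\}_M=\{t,\Psi_i\}_M=0$ for $i=1,2,3$.
\end{enumerate}
\end{proposition}
\begin{proof}
By analyticity it suffices to prove the identities on some open subset of $U$. Let $(x,\eta)$ range over a small open set, which we shrink when necessary. Let $\cR$ be the ring of polynomials in $\sigma$ whose coefficients have the form $f(x,h(x,\sigma))$ with $f$ analytic. Its elements are functions on the union of the curves $E_{x,\eta}$, and it is closed under both brackets. By an integral we mean a series in $\cR[[\eps]]$ which commutes with $\cK$. The leading coefficient of an integral is killed by $D$. Since $E$ is connected, it is a function of $(x,\eta)$. An analytic function of integrals is again an integral.

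There are commuting integrals $F,G$ with $d\cK\wedge dF\wedge dG\neq0$. Let $f,g$ be their leading coefficients. If $\eta,f,g$ are dependent, then near a generic point one of $f,g$ is an analytic function of the other and $\eta$, say $g=\chi(f,\eta)$. Replace $G$ by $(G-\chi(F,\cK))/\eps$. This lowers by one the order of vanishing of $d\cK\wedge dF\wedge dG$ in $\eps$. After finitely many steps, $\eta,f,g$ are independent.

Below, $\{\,,\}_M$ is computed at fixed $\eta$. The coefficient of $\eps$ in $\{F,\cK\}=0$ is
\[
D(F_1-f_\eta k)+\tfrac12\textstyle\sum_l\{f,\lambda_l\}_M\,\sigma_l^2=0 .
\]
By Lemma \ref{lem:exact}, $\{f,\lambda_l\}_M=\rho\,(\lambda_l-2\eta)$ for some $\rho$. Summing over $l$ gives $\rho=0$. So $f$, and likewise $g$, commutes with all $\lambda_l$. The coefficient of $\eps$ in $\{F,G\}=0$ now reads
\[
D(g_\eta F_1-f_\eta G_1)+\{f,g\}_M=0 ,
\]
and Lemma \ref{lem:exact} gives $\{f,g\}_M=0$. For fixed $\eta$, the functions $f,g$ are thus independent and commute on a symplectic 4-manifold. Any function commuting with both is a function of them. This applies to the $\lambda_l$ and proves (1).

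In case (2), Lemma \ref{lem:eig} shows that $t$ commutes with $f$ and $g$, so it is a function of $f,g,\eta$. Hence there is an integral $T=t+\eps T_1+\eps^2T_2+\dots$. Since $\{t,h\}_M=0$, the first-order equation is $DT_1=0$, so $T_1=f_1(x,\eta)$. The second-order equation is
\[
D\bigl(T_2-(f_1)_\eta k\bigr)+\tfrac12\textstyle\sum_l\{f_1,\lambda_l\}_M\,\sigma_l^2+\{t,k\}_M=0 .
\]
Apply the second statement of Lemma \ref{lem:exact}. With $y=(y_1,y_2,y_3)$ as in Lemma \ref{lem:k}, the vector $\{t,y\}_M$ lies in the span of $(0,\delta_3,\delta_2)$ and $\lambda-2\eta(1,1,1)$.

The map $L(y)=(y_1,\delta_2y_2-\delta_3y_3)$ kills the first of these vectors. Moreover $L(\lambda)$ and $L(1,1,1)$ are independent, their determinant being $2\delta_2\delta_3$. So $L(\{t,y\}_M)$ lies on a line which varies with $\eta$. As it does not depend on $\eta$, it vanishes. The $\delta_l$ commute with $t$, so Lemma \ref{lem:k} gives (2).
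\end{proof}

\section{Existence of a Killing vector field}\label{sec:Killing}
We now let $c$ vary. Then $B_i$, $\Phi_i$ and $\Psi_i$ are linear in $c$, and we regard them as $\R^3$-valued. Assume the hypothesis of Theorem \ref{thm:local}, and assume that $W$ is not degenerate. We shrink $U$ freely, and in particular we take the $\lambda_i$ distinct on $U$.

The directions of integrability span $\R^3$. By Proposition \ref{prop:obstr}(1), the self-dual part of $d\lambda_1\wedge d\lambda_2$ vanishes. A decomposable anti-self-dual form is zero, so
\begin{equation}\label{eq:dep}
d\lambda_1\wedge d\lambda_2=0 .
\end{equation}
By Lemma \ref{lem:eig} we can write $\lambda_i=\lambda_i(t)$ for a submersion $t$. We put $\tau=dt$ and $\mu_i=\lambda_i'(t)$, where the $\mu_i$ do not vanish simultaneously.

\emph{Until the proof of Theorem \ref{thm:local} we suppose that there is no non-zero local triholomorphic Killing field.} This will lead to a contradiction.

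\begin{lemma}\label{lem:const}
The functions $\Phi_i$ and $\Psi_i$ depend only on $t$.
\end{lemma}
\begin{proof}
Let $\Phi$ be one of them. The equation $g(J_c\nabla t,\nabla(c\cdot\Phi))=0$ of Proposition \ref{prop:obstr}(2) is quadratic in $c$, so it holds for all $c$. Let $N$ be a level set of $t$ with unit normal $n$, and let $e^1,e^2,e^3$ be the coframe of $N$ dual to the vectors $J_an$. The equation says that the matrix $d\Phi_a(J_bn)$ is skew-symmetric. Since $\omega_i|_N=e^j\wedge e^k$, there is a vector field $K$ on $N$ with $\iota_K\omega_a|_N=d\Phi_a|_N$ for all $a$. Its flow preserves the forms $\omega_a|_N$, and hence the coframe.

In Gaussian coordinates based on $N$, with normal coordinate $\rho$, we have $\omega_i=d\rho\wedge e^i+e^j\wedge e^k$. The equations $d\omega_i=0$ give $\partial_\rho(e^j\wedge e^k)=d_Ne^i$. So all $\rho$-derivatives of the coframe on $N$ are natural expressions in the initial coframe. By analyticity, the $\rho$-independent extension of $K$ preserves the $\omega_a$. It is a triholomorphic Killing field, so $K=0$.
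\end{proof}

Put $\psi=\delta_1a_1$. By \eqref{eq:bianchi}, $\delta_2a_2=\psi+\mu_3\tau$ and $\delta_3a_3=\psi-\mu_2\tau$. Thus the $a_i$ are linear forms in $(\psi,\tau)$, with coefficients depending on $t$. Define quadratic forms in $(\psi,\tau)$ by
\begin{equation}\label{eq:q}
\begin{gathered}
r_i=a_ja_k-a_ia_j-a_ia_k,\qquad
\Sigma=\textstyle\sum_l\mu_l\delta_la_l^2+\frac12(\mu_2\mu_3'-\mu_3\mu_2')\tau^2,\\
q_i=\Sigma-2\mu_i\delta_j\delta_k\,r_i/\delta_i .
\end{gathered}
\end{equation}
Let $w_i=\delta_j\mu_j-\delta_k\mu_k$. Substituting $\nabla d\lambda_l=\mu_l\nabla dt+\mu_l'\tau^2$ into \eqref{eq:PhiPsi}, we can eliminate the Hessian of $t$:
\[
w_i\Phi_i-\mu_i\Psi_i=2\delta_iB_i(q_i).
\]
To check this, use \eqref{eq:w} and the identities $w_1+\mu_1\delta_2=\delta_1\mu_3$ and $w_1-\mu_1\delta_3=-\delta_1\mu_2$. The pair $(\mu_i,w_i)$ is non-zero. So Lemma \ref{lem:const} has two consequences:
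\begin{gather}
B_i(q_i)\ \text{depends only on }t,\label{eq:first}\\
B_i(\nabla dt)=\ell_i(t)+B_i(\tilde q_i),\label{eq:second}
\end{gather}
where the $\tilde q_i$ are quadratic forms in $(\psi,\tau)$ with coefficients depending on $t$.

\begin{lemma}\label{lem:two}
For generic $t$, two of the forms $q_1,q_2,q_3$ are linearly independent.
\end{lemma}
\begin{proof}
If no $\mu_i$ vanishes, then $a_1,a_2,a_3$ are pairwise non-proportional linear forms. So the products $a_ia_j$ are independent, and so are the $r_i$. Therefore $q_1-q_2$ and $q_1-q_3$ are independent.

Otherwise we may assume $\mu_1\equiv0$. Then $\mu_2=-\mu_3\neq0$ and $\delta_2a_2=\delta_3a_3$, and $a_1,a_2$ is a basis of the linear forms. We get $q_1=\Sigma=3\lambda_1\mu_2\delta_2a_2^2/\delta_3$, while $r_2$ contains $a_1a_2$ with coefficient $-3\lambda_1/\delta_3$. Since $\lambda_1\neq0$ by Lemma \ref{lem:eig}, the forms $q_1,q_2$ are independent.
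\end{proof}

After a cyclic relabelling, and keeping a fixed choice of $\psi$, we assume that $q_1,q_2$ are independent. We write
\[
q_i=\alpha_i\psi^2+2\beta_i\psi\tau+\gamma_i\tau^2 .
\]
Choose an orthonormal coframe identifying 1-forms with quaternions, so that $I_i\phi=e_i\phi$ and $J_c\phi=\phi\bar c$. Here $e_1,e_2,e_3$ are the imaginary units. Then $B_i(\phi\phi')=\im(\bar\phi e_i\phi')$.

We shall use Cartan's theorem in the following form \cite[Ch.~14]{Olver}. Let $f$ be a map of constant rank $r$ on a 4-manifold with a coframe. If the structure functions of the coframe and the coframe derivatives of $f$ are functions of $f$, then the coframe has at least $4-r$ independent infinitesimal symmetries.

\begin{lemma}\label{lem:rank}
The map $(t,\psi,\tau)\colon U\to\R\times\HH^2$ generically has rank 4.
\end{lemma}
\begin{proof}
Call a quantity \emph{known} if it is a function of $(t,\psi,\tau)$. The connection forms $A_i$, and so the structure functions of our coframe, are known. A symmetry of the coframe is a triholomorphic Killing field. By Cartan's theorem it suffices to show that $\nabla\tau$ and $\nabla\psi$ are known.

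The trace-free part of $\nabla\tau$ is known by \eqref{eq:second}, and its trace by \eqref{eq:lap}. Then \eqref{eq:curv} shows that the skew-symmetric part of $I_i\circ\nabla\psi$ is known for each $i$. An endomorphism $Z$ of $\HH$ for which all three $I_iZ$ are symmetric is of the form $J_b$ with $b\in\R^3$. So $\nabla\psi$ is known up to a summand $J_b$.

By Lemma \ref{lem:two}, $(\alpha_i,\beta_i)\neq0$ for some $i$. Let $\phi=\alpha_i\psi+\beta_i\tau$. If $\phi$ vanishes identically, then $\psi$ is a function of $t$ times $\tau$, and we are done. Otherwise, differentiating \eqref{eq:first} shows that the 1-form $X\mapsto g(\nabla_X\psi,J_1I_i\phi)$ is known. This determines $J_bJ_1I_i\phi$, and therefore $b$.
\end{proof}

\begin{lemma}\label{lem:p}
We have $\psi=p(t)\tau$ for a quaternion-valued function $p$, and $B_i(q_i)=0$ for all $i$.
\end{lemma}
\begin{proof}
Fix a level set $N$ of $t$. By Lemma \ref{lem:rank} and \eqref{eq:first}, $(\psi,\tau)$ immerses the 3-manifold $N$ into a fibre of the map
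\[
\bigl(B_1(q_1),B_2(q_2)\bigr)\colon\HH^2\to\R^6 .
\]
Let $p=\psi\tau^{-1}$. Then $B_i(q_i)=\bar\tau\,\Gamma_i(p)\,\tau$, where $\Gamma_i(p)=\alpha_i\bar pe_ip+\beta_i(\bar pe_i+e_ip)+\gamma_ie_i$. If $p$ is not real, write $p=p_0+\rho v$ with $\rho>0$ and $v$ a unit imaginary quaternion, and put $z=p_0+\sqrt{-1}\rho$. Splitting $e_i$ into its parts parallel and orthogonal to $v$, we get
\begin{equation}\label{eq:Gamma}
\Gamma_i(p)=e_i^{\parallel}\,(\alpha_i|p|^2+2\beta_ip_0+\gamma_i)+e_i^{\perp}\,(\alpha_ip^2+2\beta_ip+\gamma_i).
\end{equation}
For $i=1,2$ the two brackets do not vanish simultaneously, because $q_i\neq0$.

We first restrict the possible values of $p$. The gradients of the components of $B_i(q_i)$ span $Z_i\cdot\im\HH$, where
\[
Z_i=e_i\,(\alpha_ip+\beta_i,\ \beta_ip+\gamma_i)\,\tau\in\HH^2 .
\]
If $Z_1,Z_2$ were independent over $\HH$, acting on the right, then the fibre would be 2-dimensional. So at a point of $N$ where $p$ is not real,
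\[
m_1(p)=e_3\,m_2(p)\,e_3^{-1},\qquad m_i(p)=(\alpha_ip+\beta_i)(\beta_ip+\gamma_i)^{-1}.
\]
The value $m_i(p)$ is real or infinite only if $q_i$ has rank one, and then it determines $q_i$ up to scale. As $q_1,q_2$ are independent, $m_1,m_2$ must be distinct real M\"obius transformations. It follows that $v=\pm e_3$ or $v\perp e_3$, and that $m_1(z)$ equals $m_2(z)$ or its conjugate. The last condition confines $z$ to a set of dimension at most 1. Altogether, $p$ lies in a semi-algebraic set of dimension at most 2, and the only part of it which can be 2-dimensional has $v\perp e_3$.

Consider the constant vectors $B_1(q_1)$ and $B_2(q_2)$ on $N$. If they are independent, then $p$ determines $\tau$ up to sign. So the image of $N$ has dimension at most 2, which is impossible.

If they span a line, then $x_1\Gamma_1(p)+x_2\Gamma_2(p)=0$ for a fixed $(x_1,x_2)\neq0$. For $v=e_1\cos\theta+e_2\sin\theta$ and fixed $z$, formula \eqref{eq:Gamma} turns this into linear equations for $(\cos\theta,\sin\theta)$ which are not all trivial. So there are finitely many $\theta$ for each $z$, and $p$ lies in a set of dimension at most 1. For given $p$ the quaternion $\tau$ lies on a circle. Again the image of $N$ has dimension at most 2.

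Therefore $\Gamma_1(p)=\Gamma_2(p)=0$. These equations have finitely many solutions. A real solution is a common root of $q_1$ and $q_2$. For a non-real one, \eqref{eq:Gamma} shows that for each $i\in\{1,2\}$ either $v=\pm e_i$ or $z$ is a root of $q_i$. Neither alternative can hold for both indices, so there are finitely many choices of $v$ and $z$.

Thus $p$ is constant on $N$, and $\tau$ immerses $N$ into $\HH$. If $\Gamma_3(p)$ were non-zero, then \eqref{eq:first} would confine $\tau$ to a circle. So $\Gamma_3(p)=0$ as well.
\end{proof}

\begin{lemma}\label{lem:so3}
There is a locally free isometric action of $\so(3)$ which rotates the complex structures $J_a$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:p}, $A_i=G_i(t)\tau$ with $G_i\in\HH$. By \eqref{eq:second} and \eqref{eq:lap},
\[
\nabla dt=\Lambda(t)+\Theta(t,\tau),\qquad \Delta t=d_0(t)+d_1(t)|\tau|^2 .
\]
Here $\Lambda$ is a linear combination of the endomorphisms $I_iJ_a$, with $B_i(\Lambda)=\ell_i$, and $\Theta$ is equivariant under right multiplication by unit quaternions. We claim that $\Lambda=0$.

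Suppose first that $|\tau|$ depends only on $t$. Then $\nabla_\tau\tau$ is a function of $t$ times $\tau$. By equivariance of $\Theta$, on each level set we get $\Lambda\tau=G\tau$ with a fixed $G\in\HH$. Here $\tau$ ranges over an open subset of a sphere, so $\Lambda$ is a left multiplication. This forces $\Lambda=0$.

Suppose now that $t$ and $|\tau|$ are independent. The left side of \eqref{eq:curv} consists of the skew-symmetric part of $G_i\circ\nabla dt$ and of equivariant terms quadratic in $\tau$. Take its anti-self-dual part and compare the terms independent of $|\tau|$. This shows that $d_0\im G_i$ is a non-zero constant multiple of $\lambda_ie_i$. By Lemma \ref{lem:eig}, $\im G_i$ is a non-zero multiple of $e_i$. The self-dual part of \eqref{eq:curv} then gives $\ell_i(t)=\bar\tau G\tau$ for some $G=G(t)\in\im\HH$. Since $\tau$ ranges over a 3-dimensional set on each level, $G=0$ and $\ell_i=0$. This proves the claim.

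Consider the orthonormal coframe $|\tau|^{-1}(\tau,I_1\tau,I_2\tau,I_3\tau)$. Since $\Lambda=0$, its structure functions and the derivatives of $t$ and $|\tau|$ are functions of $(t,|\tau|)$. By Cartan's theorem its symmetry algebra has dimension at least 2. This algebra acts locally freely by isometries. It contains no triholomorphic field, so it embeds in $\so(3)$, and hence equals $\so(3)$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:local}}
If $W$ is degenerate, then $(\tr W^2)^3=6(\tr W^3)^2$ and Lemma \ref{lem:AG} applies. Otherwise the first assertion follows from \eqref{eq:dep} by analyticity. If the second fails, then Lemmas \ref{lem:p} and \ref{lem:so3} hold.

By \cite[Ch.~9]{AH}, a hyper-K\"ahler metric with an action as in Lemma \ref{lem:so3} is locally
\[
g=dt^2+\textstyle\sum b_i^2\sigma_i^2,\qquad 2b_jb_k\,b_i'=b_i^2-(b_j-b_k)^2 ,
\]
after a reparametrization of $t$. Here the $\sigma_i$ are the invariant forms of Section \ref{sec:EH}. The tensor $W$ is diagonal in the corresponding frame, and
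\[
a_i=n_i\,dt,\qquad n_i=\frac{b_j^2+b_k^2-b_i^2-b_jb_k}{b_1b_2b_3},\qquad \lambda_i=\mathrm{const}\cdot\frac{(b_in_i)'}{b_i}.
\]
Regard $r_i$ as the number $n_jn_k-n_in_j-n_in_k$. Since $B_i(\tau^2)\neq0$, Lemma \ref{lem:p} and \eqref{eq:q} show that $\mu_ir_i/\delta_i^2$ is independent of $i$. In particular
\begin{equation}\label{eq:rel}
\mu_3r_3\delta_1^2=\mu_1r_1\delta_3^2 .
\end{equation}
By the differential equations, both sides are universal Laurent polynomials in $b_1,b_2,b_3$.

The products $x_i=b_jb_k$ are pairwise distinct, since otherwise $W$ would be degenerate. In the variable $\int dt/(b_1b_2b_3)$ they satisfy Halphen's system $\dot x_i=x_i(x_j+x_k)-x_jx_k$. For such a solution, $(x_1-x_2)/(x_1-x_3)$ is the elliptic modular function $\lambda(z)$ of a M\"obius transform $z$ of this variable; see \cite{AH,Ohyama}. By Mahler's theorem \cite{Mahler}, the function $\lambda(z)$, its first two derivatives and $z$ are algebraically independent over $\C$. Hence the $x_i$, and so the $b_i$, are algebraically independent. Therefore \eqref{eq:rel} holds identically in $b_1,b_2,b_3$.

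Now set $b_1=b_2=b$. Then $\delta_3=0$, while $\lambda_3$ is a non-zero multiple of $(b_3-b)/b^4$, and
\[
\delta_1=-\tfrac32\lambda_3,\qquad n_1=\frac{b_3-b}{b^2},\qquad \mu_3=3\lambda_3n_1,\qquad r_3=n_1\frac{(b_3-b)(3b_3+2b)}{b^2b_3}.
\]
So the right side of \eqref{eq:rel} vanishes and the left side does not. This contradiction completes the proof. \qed

\section{Complete metrics}\label{sec:complete}
We use the classification of Bielawski \cite{Bielawski}, extended to infinite topological type by Swann \cite{Swann}. It states that a complete connected hyper-K\"ahler 4-manifold with an effective tri-Hamiltonian circle action is a Gibbons--Hawking space over $\R^3$ with potential
\begin{equation}\label{eq:GH}
V=v_0+\textstyle\sum_j|x-p_j|^{-1},\qquad v_0\geq0,
\end{equation}
after normalization. The centres $p_j$ are distinct and form a discrete set, possibly infinite. Taub--NUT has one centre and $v_0>0$. Eguchi--Hanson has two centres and $v_0=0$.

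\begin{lemma}\label{lem:circle}
Let $M$ be complete, simply connected and non-flat, with a triholomorphic Killing field $K\neq0$. Then $K$ generates a circle action with a fixed point. So $M$ is given by \eqref{eq:GH}, with at least one centre.
\end{lemma}
\begin{proof}
Where $K\neq0$ the metric has the Gibbons--Hawking form, and $V=|K|^{-2}$ is harmonic on $M$. If $K$ has no zeros, then $V$ is constant by Yau's Liouville theorem \cite{Yau}. Bochner's formula then shows that $K$ is parallel, so $M$ is flat. Hence $K$ has a zero. There $\nabla K$ is a non-zero anti-self-dual form, so the flow of $K$ is periodic. The action is tri-Hamiltonian because $M$ is simply connected.
\end{proof}

In the Gibbons--Hawking frame of $\Lambda^-$, the tensor $W$ is a constant multiple of the trace-free part of $V\,\mathrm{Hess}(V^{-2})$, where the Hessian is taken in $\R^3$. Place a centre at the origin, and write $r=|x|$ and $V=r^{-1}+\varphi$. If $M$ is not flat, then $\varphi_0=\varphi(0)>0$.

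\begin{lemma}\label{lem:nut}
Near the centre, $W$ has a simple eigenvalue $\nu$ whose eigenline approaches the radial direction, and up to a constant factor
\[
\nu=\varphi_0-3\bigl(\varphi_0^2r-x\cdot\nabla\varphi(0)\bigr)+O(r^2).
\]
If $W$ is degenerate, then $\varphi\,\partial_m^2\varphi=3(\partial_m\varphi)^2$ at the origin for every null vector $m\in\C^3$.
\end{lemma}
\begin{proof}
We have $f=V^{-2}=r^2-2r^3\varphi+3r^4\varphi^2+O(r^5)$, where all expansions are smooth in polar coordinates. Let $n=x/r$ and let $m\perp n$ be null. Let $\beta$ be $f_{nn}$ minus the mean of the two tangential diagonal entries of the Hessian. Then
\begin{gather*}
\beta=-6\varphi_0r-18r\,x\cdot\nabla\varphi(0)+24\varphi_0^2r^2+O(r^3),\\
f_{mn}=-6r^2\partial_m\varphi+O(r^3),\qquad f_{mm}=-2r^3\partial_m^2\varphi+O(r^4).
\end{gather*}
So up to a constant factor $\nu=V\beta+O(r^2)$, which is the first claim. If $W$ is degenerate, the Hessian is a multiple of the identity plus a form of rank one. Then $\beta f_{mm}=f_{mn}^2$ to leading order, which is the second claim.
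\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Part (1) is proved in \cite{DT} for Taub--NUT, and in Proposition \ref{prop:EH} for Eguchi--Hanson.

For part (2), suppose that the directions of integrability over some $U$ do not lie on a conic. We must show that $M$ is one of these two spaces. A triholomorphic isometry of either of them has a fixed point: it fixes the centre of Taub--NUT, and it acts holomorphically on the minimal 2-sphere of Eguchi--Hanson. So they have no smooth hyper-K\"ahler quotients, and we may replace $M$ by its universal cover. By Theorem \ref{thm:local} and Lemma \ref{lem:circle}, $M$ is given by \eqref{eq:GH}, and the eigenvalues of $W$ are functionally dependent.

We first show that $W$ is degenerate or $M$ is Eguchi--Hanson. Place a centre at the origin. Summing over the other centres,
\[
|\nabla\varphi(0)|\leq\textstyle\sum|p_j|^{-2}\leq\varphi_0^2 .
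\]
The last inequality is strict unless $M$ is Eguchi--Hanson. If it is strict, then Lemma \ref{lem:nut} shows that $\nu$ is strictly monotone along rays near the origin. Its nearby level sets are therefore star-shaped 2-spheres.

By functional dependence, the squared difference of the other two eigenvalues is constant on each of these spheres. It also vanishes somewhere on each of them. Otherwise the plane bundle orthogonal to the $\nu$-eigenline, which is isomorphic to $TS^2$, would split into two line bundles. So $W$ is degenerate near the centre, and by analyticity everywhere.

It remains to treat degenerate $W$. By Lemma \ref{lem:AG} there are commuting, generically independent Killing fields $K,L$ with $K$ triholomorphic. Apply Lemma \ref{lem:circle} to this $K$. The field $L$ rotates the forms $\omega_a$ by a constant matrix, so it descends to a non-zero Euclidean Killing field on $\R^3$. This field vanishes at the centres, because they are the isolated zeros of $K$. Hence the centres lie on a line.

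Place one centre at the origin and let $z_j$ be the coordinates of the others along the line. The second part of Lemma \ref{lem:nut} becomes
\[
\Bigl(v_0+\sum|z_j|^{-1}\Bigr)\sum|z_j|^{-1}z_j^{-2}=\Bigl(\sum|z_j|^{-1}z_j^{-1}\Bigr)^2 .
\]
The $z_j$ are distinct. By the equality case of the Cauchy--Schwarz inequality, either there are no other centres, or there is exactly one and $v_0=0$. As $M$ is not flat, it is Taub--NUT in the first case and Eguchi--Hanson in the second. \qed

\begin{thebibliography}{99}
\bibitem{AG} V.~Apostolov, P.~Gauduchon, \emph{Selfdual Einstein Hermitian four-manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002), 203--243.
\bibitem{AB} L.~Asselle, G.~Benedetti, \emph{Normal forms for strong magnetic systems on surfaces: trapping regions and rigidity of Zoll systems}, arXiv:2003.09141.
\bibitem{AH} M.~Atiyah, N.~Hitchin, \emph{The geometry and dynamics of magnetic monopoles}, Princeton University Press, 1988.
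\bibitem{BE} T.~Bailey, M.~Eastwood, \emph{Conformal circles and parametrizations of curves in conformal manifolds}, Proc. Amer. Math. Soc. 108 (1990), 215--221.
\bibitem{BBS} G.~Benedetti, J.~Bimmermann, S.~Sanjay, \emph{On the rigidity of Hamiltonians which are Zoll near a minimum, with an application to magnetic systems and almost-K\"ahler manifolds}, arXiv:2604.06951.
\bibitem{Bielawski} R.~Bielawski, \emph{Complete hyperk\"ahler $4n$-manifolds with a local tri-Hamiltonian $\R^n$-action}, Math. Ann. 314 (1999), 505--528.
\bibitem{Derdzinski} A.~Derdzi\'nski, \emph{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four}, Compositio Math. 49 (1983), 405--433.
\bibitem{DT} M.~Dunajski, P.~Tod, \emph{Conformal geodesics on gravitational instantons}, Math. Proc. Cambridge Philos. Soc. 173 (2022), 123--154, arXiv:1906.08375.
\bibitem{GR} G.~Gibbons, P.~Ruback, \emph{The hidden symmetries of multi-centre metrics}, Comm. Math. Phys. 115 (1988), 267--300.
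\bibitem{K} W.~Kry\'nski, \emph{Conformal geodesics and gauged Killing--Yano forms in dimension four}, arXiv:2610.41008.
\bibitem{Mahler} K.~Mahler, \emph{On algebraic differential equations satisfied by automorphic functions}, J. Austral. Math. Soc. 10 (1969), 445--450.
\bibitem{Nomizu} K.~Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. 72 (1960), 105--120.
\bibitem{Ohyama} Y.~Ohyama, \emph{Differential relations of theta functions}, Osaka J. Math. 32 (1995), 431--450.
\bibitem{Olver} P.~Olver, \emph{Equivalence, invariants, and symmetry}, Cambridge University Press, 1995.
\bibitem{Poincare} H.~Poincar\'e, \emph{Les m\'ethodes nouvelles de la m\'ecanique c\'eleste}, vol.~I, ch.~V, Gauthier-Villars, 1892.
\bibitem{Swann} A.~Swann, \emph{Twists versus modifications}, Adv. Math. 303 (2016), 611--637.
\bibitem{Tod} P.~Tod, \emph{Some examples of the behaviour of conformal geodesics}, J. Geom. Phys. 62 (2012), 1778--1792.
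\bibitem{Yau} S.-T.~Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. 28 (1975), 201--228.
\end{thebibliography}

\end{document}
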